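\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\ED}{\mathrm{ED}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}[1]{\mathtt{#1}}

\title{Pattern Matching with Edits\\ Requires Nearly Quadratic Quantum Time\\ (unless \#QSETH is false)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pattern matching with edits asks for all positions where a pattern of length $m$ occurs in a text of length $n$ with at most $k$ insertions, deletions and substitutions. Dynamic programming solves it in time $O(nm)$. For large $k$ no polynomially faster quantum algorithm is known, while the best conditional quantum lower bound has exponent $1.5$ instead of $2$.

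We close this gap. If a quantum algorithm reports the occurrences in time $O((nm)^{1-\delta})$ for some $\delta>0$, then a quantum algorithm counts the satisfying assignments of any formula with $N$ variables and depth $o(N)$ in time $O(2^{(1-\epsilon)N})$, for some $\epsilon>0$. This would refute the counting version of the Quantum Strong Exponential Time Hypothesis. More generally, we obtain the lower bound $(nk^2/m)^{1-o(1)}$ whenever $k$ is polynomially larger than $\sqrt m$. The reduction also gives tight quantum lower bounds for the last row of the edit distance table, for dynamic edit distance and for episode matching.
\end{abstract}

\section{Introduction}

In \emph{pattern matching with edits} we are given a pattern of length $m$, a text of length $n$ and a threshold $k$. We must report every position of the text at which there ends a substring within edit distance $k$ of the pattern. This is the standard formalization of searching a text or a genome in the presence of errors. Sellers~\cite{Sel80} solved it in time $O(nm)$, and Landau and Vishkin~\cite{LV89} in time $O(nk)$. For $k=\Theta(m)$, no classical algorithm is polynomially faster under the Orthogonal Vectors Hypothesis~\cite{BI15}.

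That lower bound leaves room for quantum algorithms, since Grover search finds an orthogonal pair of vectors in nearly linear time. Kociumaka, Nogler and Wellnitz~\cite{KNW25} gave a quantum algorithm with running time $\frac nm(\sqrt{km}+k^{3.5})\cdot n^{o(1)}$, and Kociumaka~\cite{Koc26} has since replaced $k^{3.5}$ by $k^3$. These algorithms do not help when $k$ is close to $m$. On the other side, Buhrman, Patro and Speelman~\cite{BPS21} proved a conditional quantum lower bound of $n^{1.5-o(1)}$ for edit distance. The first open question of~\cite{KNW25} asks how far the exponent of $k$ can be lowered, and names a value between $1.5$ and $2$ as the best one could hope for.

We show that, for reporting the occurrences, the exponent cannot be below $2$. Our assumption is the counting version of the Quantum Strong Exponential Time Hypothesis (\#QSETH)~\cite{BPS21,CCKPS23}. It says that counting the satisfying assignments of a CNF formula with $N$ variables and unbounded clause width takes quantum time $2^{(1-o(1))N}$. A weaker assumption about general formulas is enough. We prove that pattern matching with edits, over a constant alphabet, requires quantum time
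$$
 \left(\frac nm\cdot k^2\right)^{1-o(1)}
$$
for $m=\Theta(n^\gamma)$ and $k=\Theta(n^\kappa)$, where $0<\gamma/2<\kappa\le\gamma\le1$ (Theorem~\ref{main}). For $\kappa=\gamma$ the bound is $(nm)^{1-o(1)}$. Hence Sellers' algorithm is optimal in the worst case, up to subpolynomial factors, even among quantum algorithms and for every polynomial relation between $m$ and $n$.

\paragraph{Our techniques and related work}
Backurs and Indyk~\cite{BI15} slide one sequence of gadgets along a longer one, so that each shift examines one diagonal of a table of tests. We use this arrangement too. To resist Grover search, however, a shift must \emph{count} its successful tests, and the counts of all shifts must be readable from the output.

It is tempting to let the cost of the alignment do the counting. This fails. On diagonals of length $L$, the partial counts of neighboring diagonals can easily differ by $\sqrt L$, whereas moving to the next diagonal costs only the length of one gadget. An optimal alignment then mixes the diagonals. Spacing them $\sqrt L$ apart leaves only $L^{1.5}$ tests. Counting modulo $2$ would keep the numbers small, but flipping a bit exchanges two states. In the planar alignment grid the two paths would have to meet, and an alignment could change its state there.

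We therefore count with maps that never exchange two states. The state is a single integer, and the only operations are adding a constant and rounding up to a residue class. We show that such \emph{rounding programs} can count $L$ bits modulo a small number in $L^{1+o(1)}$ steps, while the integer stays in a range of size $L^{o(1)}$ (Theorem~\ref{program}). The greedy embedding of one binary string into another executes a rounding program, and different starting points supply different inputs (Theorem~\ref{subseq}). Finally, we turn the successful embeddings into approximate occurrences with a common threshold (Theorem~\ref{edit}).

Rounding programs are a special case of monotone branching programs~\cite{DMRTV21}. In constant width, planar programs compute only functions in $\mathrm{AC}^0$~\cite{BLMS98}, so our width has to grow. Computing a value, using it and then undoing the computation is the method of Ben-Or and Cleve~\cite{BC92}, and Cleve~\cite{Cle91} obtained almost linear length in that setting by simulating large pieces of a formula at once. Their operations are reversible, while rounding is not. Ambainis et al.~\cite{ABI20} store a bounded counter in the position of a path in a grid. Abboud et al.~\cite{AHVW16} introduced the simulation of formulas and branching programs by alignments.

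\paragraph{Further consequences and limits}
Under the same assumption, three more problems admit no polynomial quantum speedup (Theorem~\ref{others}). The first is computing the last row of the edit distance table, which is the basic step of Hirschberg's divide and conquer method~\cite{Hir75}. The second is maintaining edit distance under updates, where classical update time $\tilde O(n)$ is known~\cite{CKM20}. The third is episode matching on binary strings, whose classical hardness is due to Bille et al.~\cite{BGMSW22}.

Our reduction reads many positions of the output. It does not improve the exponent $1.5$ for computing a single edit distance, or for deciding whether an occurrence exists. Those questions remain open.

\section{Preliminaries}

\paragraph{Edit distance and scores}
We write $\ED(P,V)$ for the unit-cost edit distance and $\LCS(P,V)$ for the length of a longest common subsequence. In an alignment of $P$ with $V$, every letter of $P$ is matched, substituted or deleted, and the remaining letters of $V$ are inserted. The \emph{score} of the alignment is its number of matches minus its number of insertions.

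\begin{observation}\label{score}
$\ED(P,V)$ equals $|P|$ minus the largest score of an alignment of $P$ with $V$.
\end{observation}
\begin{proof}
The substitutions and deletions together number $|P|$ minus the number of matches.
\end{proof}

Let $\widehat X$ be the string $X$ with every letter repeated four times.

\begin{observation}\label{blowup}
$\LCS(\widehat Q,\widehat X)\le 4\cdot\LCS(Q,X)$.
\end{observation}
\begin{proof}
In a common subsequence of $\widehat Q$ and $\widehat X$, keep the matched pairs numbered $1,5,9,\dots$. They are at least four positions apart in both strings, so they come from distinct letters of $Q$ and of $X$.
\end{proof}

A position $j$ of a text $T$ is a \emph{$k$-error occurrence} of $P$ if some substring $V$ of $T$ ending at $j$ has $\ED(P,V)\le k$. Pattern matching with edits asks for the set of all such positions. Some authors report starting positions instead; reversing both strings converts one convention into the other.

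\paragraph{The hypothesis}
\#QSETH~\cite{BPS21,CCKPS23} states that there is no $\epsilon>0$ for which a bounded-error quantum algorithm counts the satisfying assignments of a CNF formula $\phi$ on $N$ variables in time $2^{(1-\epsilon)N}|\phi|^{O(1)}$. It is implied by the corresponding hypothesis for the parity of the count. Its black-box analogue is a theorem~\cite{BBCMW01}.

The recent subexponential algorithms for \#$k$-SAT (see~\cite{Gas26}) concern formulas of bounded width. They leave the case of unbounded width open~\cite{MIT26}. In any case, we only need the hypothesis for formulas of depth $d=o(N)$ built from NOT gates and binary AND and OR gates. These include all CNF formulas of size $2^{o(N)}$.

Our reduction is classical and deterministic. It applies to any model of quantum computation that can run classical RAM programs with polylogarithmic overhead, with or without quantum random access.

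\paragraph{Conventions}
Fix a formula $\phi$ of depth $d$ on $N$ variables, where $N$ is sufficiently large. We split the variables as $x\in\{0,1\}^{N_1}$ and $y\in\{0,1\}^{N_2}$, with $N_1+N_2=N$. The split is chosen at the end. Define
$$
 C(y)=|\{x:\phi(x,y)=1\}|\qquad\text{and}\qquad b=\lceil\sqrt N\rceil .
$$
The symbol $\Gamma$ stands for a factor $2^{O(d+\sqrt N\log N)}$, which may change between occurrences. Thus $\Gamma=2^{o(N)}$ when $d=o(N)$. We write $[\mathcal E]$ for the truth value, $0$ or $1$, of a statement $\mathcal E$.

\section{Reductions}

\subsection{Counting gadgets}\label{gadgets}

\begin{definition}
A \emph{rounding program} of length $L$ is a list of instructions $(c_t,\rho_t,\mu_t)$, $t=1,\dots,L$, with $c_t\in\ZZ$. In each instruction, either $\rho_t=0$ and the modulus $\mu_t$ is a positive integer, or $\rho_t$ is a variable $y_v$ and $\mu_t=2$. On input $y$ the program sets $p_0=0$ and
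$$
 p_t=\min\{p\in\ZZ:\ p\ge p_{t-1}+c_t\ \text{ and }\ p\equiv\rho_t \pmod{\mu_t}\}.
$$
Its output is $p_L$. It has \emph{width} $W$ if all the numbers $p_t$ and $p_{t-1}+c_t$ lie in $[-W,W]$ on every input.
\end{definition}

One instruction can add a constant (take $\mu_t=1$), round up (take $c_t=0$), or round down (take $c_t=1-\mu_t$).

\paragraph{Intuition behind the gadgets}
Suppose that the current value $p$ is even and that we can add and subtract an unknown number $\Sigma$. Add $\Sigma$, round up to an even number, and subtract $\Sigma$. Only the rounding error remains, so the value is $p+(\Sigma\bmod2)$. Rounding up again gives $p+2(\Sigma\bmod 2)$. We have added the parity of $\Sigma$, in units of $2$, without losing the old value. The next level can treat many such parities in the same way, using multiples of $4$. Each level doubles the unit and the length. If the levels have large fan-in, there are so few of them that both losses are subpolynomial.

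\medskip
To make this precise, define a \emph{modular formula} to be a tree with levels $0,\dots,H$ in which every edge joins consecutive levels. All leaves are on level $0$ and hold constants or variables $y_v$. Level $h\ge1$ has a modulus $q_h\ge2$. A gate on this level has an offset $c\in\{0,\dots,q_h-1\}$. If its children have values $g_1,\dots,g_\ell$, its value is
$$
 [\,c+g_1+\dots+g_\ell\not\equiv0\pmod{q_h}\,].
$$
The \emph{units} of the formula are $u_0=2$ and $u_h=q_hu_{h-1}$.

For every node $g$ we define two lists of instructions, $\Pi^+(g)$ and $\Pi^-(g)$. For a constant leaf, $\Pi^\pm(g)$ adds $\pm2g$. For a leaf $y_v$, the list $\Pi^+(g)$ rounds up to the class $y_v$ modulo $2$ and then rounds up to an even number. For a gate on level $h$, the list $\Pi^+(g)$ is as follows.
\begin{enumerate}
\item Add $cu_{h-1}$, and run $\Pi^+(g_1),\dots,\Pi^+(g_\ell)$.
\item Round up to a multiple of $u_h$.
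\item Run $\Pi^-(g_1),\dots,\Pi^-(g_\ell)$, and subtract $cu_{h-1}$.
\item Round up to a multiple of $u_h$.
\end{enumerate}
For variable leaves and for gates, $\Pi^-(g)$ is the same list except that the node's own two roundings go down. Steps 1 and 3 are unchanged.

\subsubsection{Properties of the counting gadgets}

\begin{theorem}\label{program}
Let $2\le q\le N^2$ and $0\le r<q$. In time $2^{N_1}\Gamma$ one can construct a rounding program whose output on $y$ is zero if $C(y)\equiv r\pmod q$, and positive otherwise. It has length $L\le2^{N_1}\Gamma$, width $W\le\Gamma$, and $O(d+\sqrt N)$ distinct moduli.
\end{theorem}
\begin{proof}
Let $g$ be the root of the formula of Lemma~\ref{formula} below, and take $\Pi^+(g)$. That formula satisfies $2^H\le\Gamma$ and $u_H\le2\cdot3^{2d+1}q^b\le\Gamma$. It has fan-in at most $\Gamma$ and at most $2^{N_1}\Gamma$ nodes. Lemma~\ref{simulate} gives the output, the length and the width. The moduli of the instructions are among $1,u_0,\dots,u_H$.
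\end{proof}

\begin{lemma}\label{simulate}
Let $g$ be a node on level $h$ of a modular formula with fan-in at most $f$, and let $p$ be a multiple of $u_h$. Started at $p$, the list $\Pi^\pm(g)$ ends at $p\pm u_h\,g(y)$. All intermediate numbers are within $(f+4)u_h$ of $p$. If the subtree of $g$ has $\nu$ nodes, the list has at most $4\cdot2^h\nu$ instructions.
\end{lemma}
\begin{proof}
We use induction on $h$. A variable leaf takes the even number $p$ to $p\pm y_v$ and then to $p\pm2y_v$. All numbers are within $2$ of $p$. Constant leaves are immediate.

Consider a gate. Put $u=u_{h-1}$ and $\Sigma=c+\sum_i g_i(y)$. Every call to a child starts at a multiple of $u$, so the induction hypothesis applies to it. In $\Pi^+(g)$, let $e=(-\Sigma)\bmod q_h$. The values after the four steps are
$$
 p+u\Sigma,\qquad p+u(\Sigma+e),\qquad p+ue,\qquad p+u_h[e\ne0].
$$
In $\Pi^-(g)$, let $e=\Sigma\bmod q_h$. The values are
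$$
 p+u\Sigma,\qquad p+u(\Sigma-e),\qquad p-ue,\qquad p-u_h[e\ne0].
$$
In both cases $[e\ne0]=g(y)$.

Outside the calls to the children, all numbers lie between $p-2u_h$ and $p+fu+2u_h$. This includes the numbers used to round down. Since the units at least double on each level, the total deviation from $p$ is at most
$$
 \sum_{i=1}^h fu_{i-1}+\sum_{i=0}^h2u_i\le(f+4)u_h .
$$
Finally, a gate uses four instructions of its own and calls each child twice. Its length is at most $4+2\cdot4\cdot2^{h-1}(\nu-1)\le4\cdot2^h\nu$.
\end{proof}

\begin{lemma}\label{formula}
The function $[C(y)\not\equiv r\pmod q]$ has a modular formula consisting of $2d+1$ levels of modulus $3$, followed by at most $b$ levels of modulus $q$. The fan-in is at most $q^22^b$, and there are at most $2^{N_1+d}q^{2b}$ leaves.
\end{lemma}
\begin{proof}
Modulo $3$, the gates $[g_1\not\equiv0]$, $[2+g_1\not\equiv0]$, $[g_1+g_2\not\equiv0]$ and $[1+g_1+g_2\not\equiv0]$ compute the identity, NOT, OR and NAND. Fix $x$ and a residue $a$ modulo $q$. The function $[\phi(x,y)\not\equiv a\pmod q]$ is $\phi$, its negation, or a constant. After padding with identity gates, it has a modular formula with $2d+1$ levels of gates and at most $2^d$ leaves.

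We now sum over the variables $x$, at most $b$ of them at a time. This takes at most $b$ stages. In one stage, a partial count $D(y)$ is the sum of at most $2^b$ partial counts $D_i(y)$ of the previous stage. Modulo $q$ we have
$$
 D_i\equiv\sum_{a=1}^{q-1}a\,[D_i\equiv a]\equiv\frac{q(q-1)}2+\sum_{a=1}^{q-1}(q-a)\,[D_i\not\equiv a].
$$
Therefore, for any residue $a'$, the function $[D\not\equiv a']$ is a single gate of modulus $q$ with a suitable offset. Its children are $q-a$ copies of the formula for $[D_i\not\equiv a]$, for all $i$ and all $1\le a<q$. A stage that removes $b'$ variables multiplies the number of leaves by at most $q^22^{b'}$. The bounds follow.
\end{proof}

\subsection{Reducing counting to subsequence testing}\label{subsequences}

Fix $q$ and $r$, and take the program of Theorem~\ref{program}. We construct a binary string $Q$ and binary \emph{segments} $X_j$, $j\in\ZZ$. Embedding $Q$ greedily into $X_{s+1}X_{s+2}\cdots$ will run the program on an input $y(s)$, with instruction $t$ executed in the segment $X_{s+t}$.

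\paragraph{Inputs as shifts}
Split the $N_2$ variables into $\lceil N_2/b\rceil\le b$ groups of size at most $b$. Give the groups distinct primes from $(2^b,2^{b+1}]$; there are enough of these for large $N$. Let $\pi(v)$ be the prime of the group of $y_v$. For $s\in\ZZ$, define $y(s)$ as follows: if $y_v$ is the $i$th variable of its group, then $y_v(s)$ is the $i$th least significant bit of $s\bmod\pi(v)$. Let $S\le2^{N_2+2b}$ be the product of the primes. By the Chinese remainder theorem, every assignment equals $y(s)$ for some $0\le s<S$.

\paragraph{Types}
The \emph{type} of instruction $t$ is its modulus $\mu_t$ if $\rho_t=0$. It is the pair $(v,\,t\bmod\pi(v))$ if $\rho_t=y_v$. Number the types $1,\dots,Z-1$, and let $z_t$ be the number of the type of instruction $t$. Note that $Z\le\Gamma$. For $j\in\ZZ$ and a type $z$, define
$$
 R_{j,z}=\begin{cases}
 \{p\in\ZZ: p\equiv0\pmod\mu\} & \text{if $z$ is the type $\mu$},\\
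 \{p\in\ZZ: p\equiv y_v(j-i)\pmod2\} & \text{if $z$ is the type $(v,i)$}.
 \end{cases}
$$
The function $y_v(\cdot)$ has period $\pi(v)$. Hence $R_{s+t,z_t}$ is exactly the residue class to which instruction $t$ rounds on input $y(s)$.

\paragraph{The strings}
Put $\Lambda=2W+1$ and $A=Z\Lambda\le\Gamma$. To form $X_j$, start with $\sym0^A$. For each type $z$ and each $p\in R_{j,z}\cap[-W,W]$, insert one $\sym1$ after the zero numbered $z\Lambda+p$. These numbers are distinct and lie strictly between $0$ and $A$. In particular, $|X_j|\le2A$.

With $z_0=Z$, we define $Q=B_1\cdots B_LB_{L+1}$, where
$$
 B_t=\sym0^{\,A+(z_t-z_{t-1})\Lambda+c_t}\,\sym1\quad(1\le t\le L),
 \qquad B_{L+1}=\sym0^{\,A-z_L\Lambda}.
$$
Since $|c_t|\le2W<\Lambda$, every block starts with a zero and has length at most $2A$.

\begin{theorem}\label{subseq}
The following hold for every $s\in\ZZ$.
\begin{enumerate}
\item[(a)] $Q$ is a subsequence of $X_{s+1}\cdots X_{s+L}$ if and only if $C(y(s))\equiv r\pmod q$. In that case some embedding uses a letter of each of these segments.
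\item[(b)] For $0\le\ell\le L$ we have $\LCS(Q,X_{s+1}\cdots X_{s+\ell})\le|Q|-(L-\ell)/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
If the congruence holds, the program outputs zero, and Lemma~\ref{greedy} below provides the embedding. The converse and part (b) are consequences of Lemma~\ref{robust}.
\end{proof}

For both lemmas, number the zeros of $\cdots X_{-1}X_0X_1\cdots$ so that $X_j$ contains the zeros $(j-1)A+1,\dots,jA$. The \emph{coordinate} of a letter is the number of the last zero at or before it. Let $p_t(s)$ be the value $p_t$ on input $y(s)$, and define
$$
 e_t(s)=(s+t-1)A+z_t\Lambda+p_t(s)\quad(0\le t\le L),\qquad
 e_{L+1}(s)=(s+L)A+p_L(s).
$$
In particular, $e_0(s)=sA$.

\begin{lemma}\label{greedy}
Let $1\le t\le L+1$. If $B_t$ is embedded greedily after the zero $e_{t-1}(s)$, then its last letter has coordinate $e_t(s)$. For $t\le L$ this letter lies in $X_{s+t}$.
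\end{lemma}
\begin{proof}
For $t\le L$, the zeros of $B_t$ end at the zero numbered
$$
 (s+t-1)A+z_t\Lambda+p_{t-1}(s)+c_t .
$$
Since $|p_{t-1}(s)+c_t|\le W$, this zero lies in the part of $X_{s+t}$ that belongs to the type $z_t$. The least element of $R_{s+t,z_t}$ that is at least $p_{t-1}(s)+c_t$ is $p_t(s)$, and it lies in $[-W,W]$. So the next $\sym1$ has coordinate $e_t(s)$. For $t=L+1$, note that $e_L(s)+A-z_L\Lambda=e_{L+1}(s)$.
\end{proof}

\begin{lemma}\label{robust}
Let $0\le\ell\le L$. If a common subsequence of $Q$ and $X_{s+1}\cdots X_{s+\ell}$ omits $\omega$ letters of $Q$, then $2\omega\ge L-\ell$. If $\omega=0$, then also $p_L(s)=0$.
\end{lemma}
\begin{proof}
Call a block \emph{damaged} if one of its letters is omitted. Let $\omega_t$ count the damaged blocks among $B_1,\dots,B_t$. Let $\xi_t$ be the coordinate of the last letter to which these blocks are matched, or $sA$ if there is none. We claim that
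$$
 \xi_t\ge e_t(s-2\omega_t)\qquad(0\le t\le L+1).
$$
This holds for $t=0$. For the inductive step, put $s'=s-2\omega_{t-1}$.

{\bf Case 1.} $B_t$ is not damaged. It starts with a zero, so it is embedded entirely after the zero $\xi_{t-1}\ge e_{t-1}(s')$. The greedy embedding ends earliest, and Lemma~\ref{greedy} gives $\xi_t\ge e_t(s')$.

{\bf Case 2.} $B_t$ is damaged. Directly from the definitions,
$$
 \xi_t\ge\xi_{t-1}\ge e_{t-1}(s')\ge(s'+t-2)A\ge e_t(s'-2).
$$

This proves the claim. With $s''=s-2\omega_{L+1}$, it yields
$$
 (s+\ell)A\ge\xi_{L+1}\ge(s''+L)A+p_L(s'').
$$
The output of the program is never negative, and $\omega_{L+1}\le\omega$. Both statements follow.
\end{proof}

\subsection{Reducing subsequence testing to pattern matching with edits}\label{edits}

We use the alphabet $\{\sym0,\dots,\sym6\}$. The letter $\sym4$ will occur only in the text, and the letter $\sym5$ only in the pattern. Put $K=2^{N_1}$ and $M=8A+3$. One \emph{piece} of the text handles the $K$ shifts $s_0,\dots,s_0+K-1$. It is the string $Y=Y_1\cdots Y_{L+2K}$, made of the \emph{cells}
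$$
 Y_j=\begin{cases}
 \sym{33}\ \widehat X_{s_0+j}\ \sym4\cdots\sym4\ \sym2 & \text{if } j\le L+K,\\
 \sym{34}\ \widehat X_{s_0+j}\ \sym4\cdots\sym4\ \sym2 & \text{if } j>L+K.
 \end{cases}
$$
The run of $\sym4$s pads each cell to length $M$. The pattern is $P=P_1P_2P_3$, where
$$
 P_1=(\sym5^{M-1}\sym2)^K,\qquad P_3=(\sym{33}\,\sym5^{M-2})^K,
$$
and $P_2$ is $\widehat Q$ with $\sym5^{2M}$ placed before its first letter and after each of its letters. The pattern does not depend on $s_0$, and $|P|+|Y|\le2^{N_1}\Gamma$.

The part $P_2$ embeds $Q$ and skips letters of the text at no loss in score. The part $P_1$ rewards a late start of this embedding. The part $P_3$ ties its end to the reported position and cancels that reward, so that one threshold serves all shifts.

\begin{theorem}\label{edit}
Let $\tau=2K+4|Q|$, let $0\le s<K$, and let $E_s=(s+L+K)M$. Let $F$ be any string over $\{\sym4,\sym6\}$. If $C(y(s_0+s))\equiv r\pmod q$, then $P$ has an alignment with $Y[1..E_s]$ of score at least $\tau$. Otherwise, every alignment of $P$ with a suffix of $F\,Y[1..E_s]$ has score less than $\tau$.
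\end{theorem}
\begin{proof}
Combine Theorem~\ref{subseq}(a) with Lemmas~\ref{complete} and~\ref{sound}. Theorem~\ref{subseq} holds for all shifts, so we take $s_0=0$ in those lemmas to simplify the notation.
\end{proof}

\begin{lemma}\label{complete}
If $Q$ is a subsequence of $X_{s+1}\cdots X_{s+L}$, then $P$ has an alignment with $Y[1..E_s]$ of score $\tau$.
\end{lemma}
\begin{proof}
We use no insertions. Delete the first $(K-s)M$ letters of $P_1$, and align the others with $Y_1\cdots Y_s$ letter by letter. This gives $s$ matches.

Next, match all of $\widehat Q$ inside $Y_{s+1}\cdots Y_{s+L}$, following the embedding of Theorem~\ref{subseq}(a). Each of these cells contains a matched letter. So every run of unmatched letters in them is shorter than $2M$, and can be aligned with part of the corresponding run of $\sym5$s in $P_2$. Delete the unused $\sym5$s. This gives $4|Q|$ matches.

Finally, align $P_3$ with $Y_{s+L+1}\cdots Y_{s+L+K}$ letter by letter. Exactly $K-s$ of these $K$ cells begin with $\sym{33}$, so we get $2K-s$ matches. The total is $\tau$.
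\end{proof}

\begin{lemma}\label{sound}
If $P$ has an alignment of score at least $\tau$ with a suffix $V$ of $F\,Y[1..E_s]$, then $Q$ is a subsequence of $X_{s+1}\cdots X_{s+L}$.
\end{lemma}
\begin{proof}
Split $V=V_1V_2V_3$ so that $P_i$ is aligned with $V_i$, with score $\sigma_i$. The part $P_1$ can match only $\sym2$s, the part $P_2$ only $\sym0$s and $\sym1$s, and the part $P_3$ only $\sym3$s.

Let $Y_a$ be the cell of the last matched $\sym2$, with $a=0$ if there is none. Let $Y_{c+1}$ be the cell of the first matched $\sym3$, with $c=s+L+K$ if there is none. A $\sym2$ ends its cell and the $\sym3$s begin theirs. Hence $a\le c$, and all letters matched by $P_2$ lie in $Y_{a+1}\cdots Y_c$. By Observation~\ref{blowup},
$$
 \sigma_1\le a\qquad\text{and}\qquad\sigma_2\le4\cdot\LCS(Q,X_{a+1}\cdots X_c).
$$
If $a=c-L+t$ with $t>0$, then Theorem~\ref{subseq}(b) gives $\sigma_2\le4|Q|-2t$. If $a\le c-L$, we use $\sigma_2\le4|Q|$. Put $\Delta=c-(s+L)$. In both cases,
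\begin{equation}\label{first}
 \sigma_1+\sigma_2\le s+\Delta+4|Q|,
\end{equation}
and equality requires that $a=c-L$ and that $Q$ is a subsequence of $X_{a+1}\cdots X_c$.

We next show that
\begin{equation}\label{second}
 \sigma_3\le2K-s-\Delta,
\end{equation}
with strict inequality when $\Delta\ne0$. All matches of $P_3$ lie in $Y_{c+1}\cdots Y_{s+L+K}$.

{\bf Case 1.} $\Delta=0$. These cells contain exactly $2K-s$ letters $\sym3$.

{\bf Case 2.} $\Delta>0$. Compared with Case 1, we lose $\Delta$ cells. Each contains a $\sym3$, and the first contains two because $s<K$. So $\sigma_3\le2K-s-\Delta-1$.

{\bf Case 3.} $\Delta<0$. There are at most $2K-s+2|\Delta|$ matches. The string $V_3$ contains all of $Y_{c+1}\cdots Y_{s+L+K}$, except possibly the first letter. Since $|P_3|=KM$, there are at least $|\Delta|M-1\ge2|\Delta|$ insertions. So $\sigma_3\le2K-s<2K-s-\Delta$.

The right-hand sides of \eqref{first} and \eqref{second} add up to $\tau$, so both hold with equality. Thus $\Delta=0$ and $a=s$, and $Q$ is a subsequence of $X_{s+1}\cdots X_{s+L}$.
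\end{proof}

It remains to pad the strings and to collect the answers.

\begin{theorem}\label{main}
Fix rational numbers $0<\gamma/2<\kappa\le\gamma\le1$ and $\delta>0$. Suppose that a bounded-error quantum algorithm solves pattern matching with edits in time $O((nk^2/m)^{1-\delta})$ on instances with alphabet size $7$, $m=\lfloor n^\gamma/4\rfloor$ and $k=\lfloor n^\kappa/8\rfloor$. Then, for some $\epsilon>0$, a bounded-error quantum algorithm counts the satisfying assignments of formulas with $N$ variables and depth $d$ in time
$$
 2^{(1-\epsilon)N+O(d+\sqrt N\log N)} .
$$
In particular, \#QSETH is false.
\end{theorem}
\begin{proof}
Let $\alpha=1-\gamma+2\kappa>1$, so that $nk^2/m=\Theta(n^\alpha)$. Choose $N_1=\lfloor\kappa N/\alpha\rfloor$. Then $N_2\le N/\alpha+1$ and $N_2-N_1\le(1-\gamma)N/\alpha+2$.

Fix $q$ and $r$. The shifts $0,\dots,S-1$ are covered by $\lceil S/K\rceil\le2^{(1-\gamma)N/\alpha}\Gamma$ pieces. Let $n$ be the least integer with $n\ge2^{N/\alpha}$ for which $k\ge|P|+|Y|$. Then $n\le2^{N/\alpha}\Gamma$. We have $m\ge2k$ and $\tau\le|P|\le k$, so $w=m-k-\tau$ is nonnegative. The final pattern is
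$$
 P^*=\sym5^{\,k+\tau-|P|}\ \sym6^w\ P,
$$
and its length is $m$. Extend each piece $Y$ to the string $\sym4\cdots\sym4\,\sym6^w\,Y$ of length $4m$. Since $w+|Y|\le m$, this string begins with at least $3m$ letters $\sym4$. Concatenate up to $\lfloor n/(4m)\rfloor\ge n^{1-\gamma}/2$ extended pieces into one text, and pad it with $\sym4$s to length $n$. At most $\Gamma$ texts hold all the pieces.

We claim that position $E_s$ of the piece with base $s_0$ is a $k$-error occurrence of $P^*$ exactly when $C(y(s_0+s))\equiv r\pmod q$. By Observation~\ref{score}, an occurrence corresponds to an alignment of score at least $m-k=w+\tau$. If the congruence holds, delete the leading $\sym5$s, match the $\sym6$s, and apply Theorem~\ref{edit}. Conversely, a substring within distance $k$ of $P^*$ has length at most $m+k\le2m$. If it ends at this position, it lies inside the extended piece. The part of $P^*$ before $P$ scores at most $w$. So $P$ scores at least $\tau$ against a suffix of the substring, and Theorem~\ref{edit} gives the congruence.

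Run the assumed algorithm on these texts for each of the first $N+1$ primes $q$ and each residue $r$. These primes are at most $N^2$ for large $N$. Repeat each call $O(N+d)$ times and take a majority at every position, so that all answers are correct with probability at least $2/3$. We learn $C(y)\bmod q$ for every $y$ and each of the primes. Their product exceeds $2^N$, so the Chinese remainder theorem gives $C(y)$. We output $\sum_yC(y)$.

Building the strings and processing the answers takes time $2^{N/\alpha}\Gamma$. The calls take time $2^{(1-\delta)N}\Gamma$. The theorem follows with $\epsilon=\min\{\delta,1-1/\alpha\}$.
\end{proof}

\begin{theorem}\label{others}
Let $0<\delta<1$. The conclusion of Theorem~\ref{main} also follows from each of the following.
\begin{enumerate}
\item[(a)] A quantum algorithm that, given strings $P,Y$ of length at most $n$, computes $\ED(P,Y[1..j])$ for all $j$ in time $O(n^{2-\delta})$.
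\item[(b)] A quantum data structure that maintains the edit distance of two strings of length at most $n$, with polynomial preprocessing time and amortized update time $O(n^{1-\delta})$. It suffices to support appending and deleting the last letter of one string, with each answer correct with probability $2/3$.
\item[(c)] A quantum algorithm that, given binary strings $Q,X$ of length at most $n$, lists the minimal substrings of $X$ that contain $Q$ as a subsequence, as intervals, in time $O(n^{2-\delta})$.
\end{enumerate}
\end{theorem}
\begin{proof}
As above, it is enough to decide the congruence for all $0\le s<S$, and errors are reduced by independent repetitions. By Theorem~\ref{edit} and Observation~\ref{score}, the congruence for the shift $s_0+s$ holds exactly when $\ED(P,Y[1..E_s])\le|P|-\tau$.

For (a), take $N_1=\lfloor N/2\rfloor$. There are at most $\Gamma$ pieces, and all strings have length at most $2^{N/2}\Gamma$. The total time is $2^{(1-\delta/2)N}\Gamma$.

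For (b), let the preprocessing time be $O(n^\beta)$ with $\beta\ge1$, and take $N_1=\lfloor N/(2\beta)\rfloor$. Start with $P$ and the empty string. For each piece, append its letters one at a time, reading the distances, and then delete them. There are at most $2^{N_2}\Gamma$ updates, and $n\le2^{N_1}\Gamma$. The total time is $(2^{N/2}+2^{N-\delta N_1})\Gamma$.

For (c), take $N_1=\lfloor N/2\rfloor$ and $X=X_1\cdots X_{S+L}$. By Theorem~\ref{subseq}(a), the congruence for $s$ holds exactly when $X_{s+1}\cdots X_{s+L}$ contains a listed interval. One scan of the sorted list decides this for all $s$. The total time is $2^{(1-\delta/2)N}\Gamma$.
\end{proof}

\end{document}
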